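\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spk}{\operatorname{sp}}
\newcommand{\Rot}{\operatorname{Rot}}
\let\phi=\varphi

\title[Freeness from the Transpose]{Freeness from the Transpose
via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mingo and Popa that a
unitarily invariant ensemble and its transpose are asymptotically
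free and asymptotically real second order free. Both statements
follow from one integration by parts formula, without the Weingarten
calculus.
\end{abstract}

\maketitle

\section{Introduction}

Large random matrices in generic relative position behave like free
random variables. This principle goes back to Voiculescu \cite{v1}.
For independent, unitarily invariant ensembles it says that the
limiting normalized traces of mixed polynomials are determined by
those of polynomials in each ensemble separately.

There is a parallel theory for the covariances of unnormalized
traces. In the unitarily invariant case it is the second order
freeness of Mingo and Speicher (see \cite{ms}, \cite{mss}). For real
ensembles the covariance has additional terms, which involve
transposes, and one obtains Redelmeier's real second order freeness
(see \cite{r}, \cite{mp1}).

Mingo and Popa \cite{mp2} found that freeness can occur with no
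independence at all: a unitarily invariant ensemble is asymptotically
free, and asymptotically real second order free, from its own
transpose. Their proof conjugates by a Haar unitary, expands with the
unitary Weingarten function, and estimates a sum over pairs of
pairings. The covariance formula, and a combinatorial step needed for
the higher cumulants, come from \cite{mp1}, which rests on the
orthogonal Weingarten calculus. The first order statement has since
been recovered within the theories of traffics \cite{cdm} and of
tensor freeness \cite{np}. We know of no other proof of the second
order statement.

The purpose of this paper is to prove both statements, under the
original hypotheses, from the product rule and the basic properties
of classical cumulants (see Corollaries \ref{cor:first} and
\ref{cor:second}). As in \cite{mp2}, we allow a second, independent
ensemble. The proof uses no Weingarten function, no counting of
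cycles, and no earlier theorem on asymptotic freeness.

The mechanism can be seen on two matrices $A$ and $B$ from a
unitarily invariant ensemble. Conjugating both by $e^{sX}$ and
differentiating gives $\E([A,X]B^t+A[B,X]^t)=0$. Take for $X$ the
matrix unit $e_{ij}$, read off the $(i,j)$ entry, and sum over $i$
and $j$. The result is
\[
N\E(\Tr(AB^t))=\E\big(\Tr(A)\Tr(B)+\Tr(AB)-\Tr(AB^t)\big).
\]
If $A$ and $B$ are centered, the first two terms on the right are
$O(N)$. The third is the unknown again, without the factor $N$. Hence
$\E(\Tr(AB^t))=O(1)$. For longer words the right-hand side contains
rearrangements of the same letters, and we apply this reasoning to
the largest of them.

Identities of this kind are well known as Schwinger--Dyson or loop
equations, and the technique is not ours. Voiculescu \cite{v2}
characterized freeness by their limiting form, and they were applied
to Haar unitaries in \cite{pv} and \cite{cgm}. Guionnet and Novak
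\cite{gn} used their cumulant form, with a priori bounds supplied by
concentration of measure. Terms in which part of a word is reversed
occur for the orthogonal group, for instance in \cite{ch}. Closest in
subject is the work of C\'ebron and Mingo \cite{cm}, who integrate by
parts to prove real infinitesimal freeness of independent
orthogonally invariant ensembles. What we add is that, for words in an
ensemble and its transpose, the identity supplies its own a priori
bound, and then yields the covariance formula directly. This matters
because the hypotheses of \cite{mp2} give no control of norms or
adjoints.

Section 2 fixes the definitions and proves two standard facts about
centering. Section 3 derives the integration by parts formula, and
Section 4 proves the main results. Statements of \cite{mp2} are
numbered as in its arXiv version.

\section{Preliminaries}

\subsection{Notations}

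An \emph{ensemble} $\cA$ consists, for each $N$, of $N\times N$
random matrices $A_1,\dots,A_s$ whose entries have moments of all
orders. It need not be closed under adjoints. We write $\cA^t$ for
the ensemble of transposes. We call $\cA$ \emph{unitarily invariant}
if, for each unitary matrix $U$, the joint moments of the entries are
unchanged when every $A_i$ is replaced by $UA_iU^*$.

We put $\tr=N^{-1}\Tr$ and $\phi=\E\circ\tr$, so $\phi$ depends on
$N$. A matrix $P$ is \emph{centered} if $\phi(P)=0$, and we write
$P^\circ=P-\phi(P)I$. To accommodate centering, the coefficients of
polynomials and of linear combinations may depend on $N$. They are
always bounded, and in statements about the existence of limits they
are taken to be convergent.

The cumulant $k_r(Y_1,\dots,Y_r)$ is the coefficient of
$s_1\cdots s_r$ in the formal series $\log\E(\exp\sum_l s_lY_l)$.
Thus $k_1$ is the mean and $k_2$ is the bilinear covariance.
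Cumulants are symmetric and multilinear. They are polynomials in the
joint moments, and conversely. For $r\ge2$, $k_r$ is unchanged when a
constant is added to an argument, and it vanishes when the arguments
fall into two non-empty independent groups.

\subsection{Limit distributions and asymptotic freeness}

The definitions below are those of \cite[Definitions 1 and 3]{mp2},
written for any number of ensembles.

\begin{definition}
Let $P,P_1,P_2,\dots$ range over the non-commutative polynomials in
the matrices of $\cA$. The ensemble $\cA$ has
\begin{enumerate}
\item[(\textit{i})] the \emph{bounded cumulants property} if
$\phi(P)$ and, for $r\ge2$, $k_r(\Tr(P_1),\dots,\Tr(P_r))$ are
bounded in $N$;
\item[(\textit{ii})] a \emph{limit distribution} if $\phi(P)$
converges;
\item[(\textit{iii})] a \emph{second order limit distribution} if the
quantities in (\textit{i}) converge, with limit $0$ when $r\ge3$.
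\end{enumerate}
When (\textit{i}), respectively (\textit{iii}), holds for
$\cA\cup\cA^t$, one speaks of the \emph{$t$-bounded cumulants
property}, respectively of a \emph{second order limit
$t$-distribution}.
\end{definition}

Let $\cA_1,\dots,\cA_p$ be ensembles. A \emph{letter} is a centered
polynomial in a specified one of them, called its \emph{type}. A
\emph{word} $W=C_1\cdots C_m$ is a non-empty sequence of letters, and
we use the same symbol for their product. It is \emph{alternating} if
neighbouring letters have different types. It is \emph{cyclically
alternating} if, moreover, $m=1$ or $C_m$ and $C_1$ have different
types. For words $W=C_1\cdots C_m$ and $V=D_1\cdots D_n$, the sum over
spoke diagrams is
\[
\spk(W,V)=\delta_{m,n}\sum_{k=1}^n\Big[\prod_{i=1}^n\phi(C_iD_{k-i})
+\prod_{i=1}^n\phi(C_iD_{k+i}^t)\Big],
\]
with indices modulo $n$. It is symmetric in $W$ and $V$, and is
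unchanged when either word is cyclically rotated or transposed.

\begin{definition}
The ensembles $\cA_1,\dots,\cA_p$ are \emph{asymptotically free} if
their union has a limit distribution and $\phi(W)\to0$ for every
alternating word $W$. They are \emph{asymptotically real second order
free} if, in addition, their union has a second order limit
$t$-distribution and
\[
k_2(\Tr(W),\Tr(V))-\spk(W,V)\longrightarrow0
\]
for all cyclically alternating words $W$ and $V$, not both of length
$1$.
\end{definition}

\subsection{Results on words}

In this subsection we assume that transposition permutes
$\cA_1,\dots,\cA_p$, and that $\phi(P)$ is bounded for every
polynomial $P$ in a single $\cA_j$. For a word $V=D_1\cdots D_n$, let
$\Rot(V)$ be the list of the $n$ cyclic rotations of $V$ and the $n$
cyclic rotations of $V^t=D_n^t\cdots D_1^t$, with repetitions kept.
The next two lemmas are the usual centering computations; compare
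\cite[Lecture 5]{ns} and \cite[Lemma 17]{mp2}.

\begin{lemma}\label{lem:reduce}
\emph{(\textit{i})} A word that is not alternating is a linear
combination of $I$ and of shorter alternating words. Every polynomial
in $\cA_1\cup\dots\cup\cA_p$ is a linear combination of $I$ and of
alternating words.

\emph{(\textit{ii})} If $W$ is alternating but not cyclically
alternating, then $\Tr(W)$ is a linear combination of traces of
shorter cyclically alternating words.

If each $\cA_j$ has a limit distribution, these expansions preserve
the convergence of coefficients, including those inside the letters.
\end{lemma}

\begin{proof}
If neighbouring letters $C$ and $D$ have the same type, write
$CD=(CD)^\circ+\phi(CD)I$ and use induction on the length. For a
polynomial, first write each generator $A$ as $A^\circ+\phi(A)I$.
This proves (\textit{i}). In (\textit{ii}) we have $W=C_1\cdots C_m$
with $m\ge3$, and
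\[
\Tr(W)=\Tr((C_mC_1)^\circ C_2\cdots C_{m-1})
+\phi(C_mC_1)\Tr(C_2\cdots C_{m-1}).
\]
Both words on the right are non-empty and alternating, so induction
applies again. The only numbers introduced are values of $\phi$ on
polynomials in a single $\cA_j$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:spoke}
Suppose that $\phi$ is $O(N^{-1})$ on every alternating word. Then for
cyclically alternating words $W$ and $V$,
\[
\spk(W,V)=\sum_{V'\in\Rot(V)}\phi(WV')+O(N^{-1}).
\]
Moreover, $\phi(WV')=O(N^{-1})$ unless the last letter of $V'$ has
the type of the first letter of $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reduce}(\textit{i}), $\phi$ is bounded on every
word. For alternating words $C_1\cdots C_m$ and $D_n\cdots D_1$ we have
\begin{multline*}
\phi(C_1\cdots C_mD_n\cdots D_1)\\
=\phi(C_mD_n)\,\phi(C_1\cdots C_{m-1}D_{n-1}\cdots D_1)+O(N^{-1}).
\end{multline*}
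Indeed, if $C_m$ and $D_n$ have different types, both sides are
$O(N^{-1})$. If they have the same type, replacing $C_mD_n$ by
$(C_mD_n)^\circ$ leaves an alternating word. Iterating, we get
\[
\phi(C_1\cdots C_mD_n\cdots D_1)
=\delta_{m,n}\prod_{i=1}^n\phi(C_iD_i)+O(N^{-1}).
\]
Applying this to each $WV'$ gives the $2n$ terms of $\spk(W,V)$. The
factor with $i=1$ gives the last assertion.
\end{proof}

\section{Integration by Parts}

From now on $\cA$ is a unitarily invariant ensemble and $\cB$ is an
ensemble independent of $\cA$, possibly empty. We enlarge $\cB$ so
that it contains the transposes of its matrices. This affects none of
the hypotheses below and only strengthens the conclusions. Letters
have one of the three types $\cA$, $\cA^t$, $\cB$.

In this section $N$ is fixed. Let $\cR$ be the ring of polynomials in
the entries of $\cA$ and $\cB$, treated as indeterminates. Words are
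matrices over $\cR$, and $\E$ is a linear functional on $\cR$.

\begin{proposition}\label{prop:ibp}
Let $W=C_1\cdots C_m$, where $C_1$ has type $\cA$ and $C_m$ does not.
Put $P_k=C_1\cdots C_k$ and $Q_k=C_{k+1}\cdots C_m$, with
$P_0=Q_m=I$. There are $S_W\in\cR$ and a derivation $\partial_W$ of
$\cR$ such that
\begin{equation}\label{eq:ibp}
N\E(\Tr(W)Z)=\E(S_WZ)+\E(\partial_WZ)\qquad\text{for all }Z\in\cR.
\end{equation}
Here $S_W$ is a signed sum of at most $2m$ terms of the form
\[
\Tr(P_k)\Tr(Q_k)\quad(0<k<m)\qquad\text{or}\qquad
\Tr(P_k^tQ_k)\quad(0<k\le m).
\]
For a word $V$ of length $n$ we have, with at most $2n$ terms in all,
\begin{equation}\label{eq:merge}
\partial_W\Tr(V)=
\sum_{\substack{V'\in\Rot(V)\\ \text{ending in type }\cA}}\Tr(WV')
-\sum_{\substack{V'\in\Rot(V)\\ \text{starting in type }\cA}}\Tr(WV').
\end{equation}
\end{proposition}

\begin{proof}
For $X\in M_N(\mathbb{C})$ and $F\in\cR$ let
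\[
\partial_XF=\frac{d}{ds}\Big|_{s=0}F(e^{-sX}\cA e^{sX},\cB).
\]
This is a derivation, and it is complex linear in $X$. The expectation
of $F(e^{-sX}\cA e^{sX},\cB)$ is a finite sum of moments with
coefficients smooth in $s$. When $X^*=-X$ it is constant, by
invariance and independence. Such $X$ span $M_N(\mathbb{C})$, so
$\E(\partial_XF)=0$ for all $X$. Applied entrywise to a letter $C$,
\[
\partial_XC=
\begin{cases}
CX-XC&\text{if $C$ has type $\cA$,}\\
X^tC-CX^t&\text{if $C$ has type $\cA^t$,}\\
0&\text{if $C$ has type $\cB$.}
\end{cases}
\]

Let $e_{ij}$ be the matrix units, and define
\[
\partial_W=\sum_{i,j}W_{ij}\,\partial_{e_{ij}},\qquad
S_W=N\Tr(W)+\sum_{i,j}\partial_{e_{ij}}W_{ij}.
\]
Then (\ref{eq:ibp}) is the equation
$\sum_{i,j}\E(\partial_{e_{ij}}(W_{ij}Z))=0$.

For any matrices $P$ and $Q$,
\[
\sum_{i,j}(Pe_{ij}Q)_{ij}=\Tr(P)\Tr(Q),\qquad
\sum_{i,j}(Pe_{ji}Q)_{ij}=\Tr(P^tQ).
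\]
So the contribution of $C_k$ to $\sum_{i,j}\partial_{e_{ij}}W_{ij}$ is
\begin{align*}
&\Tr(P_k)\Tr(Q_k)-\Tr(P_{k-1})\Tr(Q_{k-1})&&\text{for type }\cA,\\
&\Tr(P_{k-1}^tQ_{k-1})-\Tr(P_k^tQ_k)&&\text{for type }\cA^t.
\end{align*}
The term $-\Tr(P_0)\Tr(Q_0)$, which comes from $C_1$, cancels
$N\Tr(W)$. The term $\Tr(P_m)\Tr(Q_m)$ does not occur, since $C_m$
does not have type $\cA$. Thus $S_W$ has the stated form.

Finally, let $V=D_1\cdots D_n$. A letter $D_k$ of type $\cA$
contributes
\[
\Tr(XD_{k+1}\cdots D_nD_1\cdots D_k)
-\Tr(XD_k\cdots D_nD_1\cdots D_{k-1})
\]
to $\partial_X\Tr(V)$. Transposing under the trace shows that a letter
$D_k$ of type $\cA^t$ contributes the corresponding expression for the
letter $D_k^t$ of $V^t$. These expressions are linear in $X$, and
(\ref{eq:merge}) follows.
\end{proof}

\begin{corollary}
For $W$ as above and $Y_1,\dots,Y_r\in\cR$,
\begin{multline}\label{eq:cum}
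Nk_{r+1}(\Tr(W),Y_1,\dots,Y_r)\\
=k_{r+1}(S_W,Y_1,\dots,Y_r)
+\sum_{l=1}^rk_r(Y_1,\dots,\partial_WY_l,\dots,Y_r).
\end{multline}
\end{corollary}

\begin{proof}
Let $Z=\exp\sum_ls_lY_l$, a formal series with
$\partial_WZ=\sum_ls_l(\partial_WY_l)Z$. For $Y\in\cR$, the coefficient
of $\prod_{l\in J}s_l$ in $\E(YZ)/\E(Z)$ is the joint cumulant of $Y$
and the $Y_l$ with $l\in J$. Divide (\ref{eq:ibp}) by $\E(Z)$ and
compare the coefficients of $s_1\cdots s_r$.
\end{proof}

\section{Unitarily Invariant Ensembles and Their Transposes}

We now assume also that $\cA$ has the bounded cumulants property and
that $\cB$ has the $t$-bounded cumulants property. Nothing is assumed
about words that mix types.

A cyclically alternating word of length at least $2$ contains a letter
of type $\cA$ or $\cA^t$. After a rotation and possibly a
transposition, it starts with a letter of type $\cA$, and so ends with
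a letter of another type. These operations preserve its trace. We may
therefore always assume that Proposition \ref{prop:ibp} applies to
such a word.

As in \cite{mp2}, the first step is a moment bound.

\begin{theorem}\label{thm:bound}
For all alternating words $W_1,\dots,W_r$,
\[
\E(\Tr(W_1)\cdots\Tr(W_r))=O(1).
\]
\end{theorem}

\begin{proof}
We use induction on the total length $L$, starting from the empty
product. Fix the $L$ letters that occur. An \emph{arrangement} is a
product of traces of words which together use each of these letters
exactly once, possibly transposed. Call it \emph{good} if all its words
are alternating. There are finitely many arrangements, so
\[
M_N=\max\{|\E(F)|:F\text{ is a good arrangement}\}
\]
is finite for each $N$. If exactly one word of an arrangement $G$ is
not alternating, then $\E(G)=O(N)$, by Lemma
\ref{lem:reduce}(\textit{i}) and the induction hypothesis. The factor
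$N$ comes from $\Tr(I)$.

A good arrangement $F$ falls under at least one of three cases.

(\textit{a}) \emph{Every word is a single letter.} Since
$\Tr(C^t)=\Tr(C)$, we may assume that only the types $\cA$ and $\cB$
occur. The traces have mean zero, and their other joint cumulants are
bounded, by hypothesis and independence. So $\E(F)=O(1)$.

(\textit{b}) \emph{Some word is not cyclically alternating.} Then
$\E(F)=O(1)$, by Lemma \ref{lem:reduce}(\textit{ii}) and the induction
hypothesis.

(\textit{c}) \emph{Some word $W$ is cyclically alternating, of length
at least $2$.} Write $F=\Tr(W)Z$. By Proposition \ref{prop:ibp} and the
product rule, $S_WZ+\partial_WZ$ is a signed sum of at most $2L$
arrangements. In each of them at most one word, of the form $P_k^tQ_k$
or $WV'$, fails to be alternating. So (\ref{eq:ibp}) gives
$N|\E(F)|\le2LM_N+O(N)$.

Taking the maximum over $F$, we obtain
\[
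M_N\le\frac{2L}{N}M_N+O(1).
\]
For $N\ge4L$ the first term is at most $M_N/2$, and hence $M_N=O(1)$.
\end{proof}

Call a sequence of random variables \emph{tame} if it differs by a
deterministic sequence, of any size, from a linear combination of
products of traces of alternating words. By Theorem \ref{thm:bound},
cumulants of order at least $2$ of tame variables are bounded. By
Lemma \ref{lem:reduce}(\textit{i}), the trace of every polynomial in
$\cA\cup\cA^t\cup\cB$ is tame. We now obtain
\cite[Theorem 27 and Corollary 29]{mp2}.

\begin{corollary}\label{cor:first}
The ensemble $\cA\cup\cB$ has the $t$-bounded cumulants property. If
$\cA$ and $\cB=\cB^t$ have limit distributions, then $\cA$, $\cA^t$
and $\cB$ are asymptotically free.

In particular, a unitarily invariant ensemble with a limit
distribution and the bounded cumulants property is asymptotically free
from its transpose.
\end{corollary}

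\begin{proof}
The cumulants of order at least $2$ have just been bounded. Theorem
\ref{thm:bound} gives $\phi(W)=O(N^{-1})$ for alternating $W$. Hence
for any polynomial $P$ we have $\phi(P)=c+O(N^{-1})$, where $c$ is the
coefficient of $I$ in Lemma \ref{lem:reduce}(\textit{i}). This
coefficient is bounded, and it converges when $\cA$ and $\cB$ have
limit distributions.
\end{proof}

The same formula, in its cumulant form, gives the fluctuations.

\begin{theorem}\label{thm:fluct}
Let $r\ge1$ and let $W,V_1,\dots,V_r$ be cyclically alternating words,
not all of length $1$. Then
\[
k_{r+1}(\Tr(W),\Tr(V_1),\dots,\Tr(V_r))
=\delta_{r,1}\spk(W,V_1)+O(N^{-1}).
\]
\end{theorem}

\begin{proof}
By the symmetries of both sides, we may assume that $W$ has length at
least $2$ and starts with a letter of type $\cA$. Apply (\ref{eq:cum})
with $Y_l=\Tr(V_l)$. The variables $S_W$, $Y_l$ and $\partial_WY_l$ are
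tame. If $r\ge2$, the right-hand side of (\ref{eq:cum}) is therefore
bounded, and we are done. If $r=1$, we get
\[
k_2(\Tr(W),\Tr(V_1))=N^{-1}\E(\partial_W\Tr(V_1))+O(N^{-1}).
\]
Now use (\ref{eq:merge}). The words $WV'$ in its second sum are
alternating, so that sum contributes $O(N^{-1})$. By Lemma
\ref{lem:spoke}, the first sum contributes $\spk(W,V_1)+O(N^{-1})$.
\end{proof}

The next statement contains \cite[Theorem 32, Corollaries 33 and 35,
and Proposition 38]{mp2}.

\begin{corollary}\label{cor:second}
Suppose that $\cA$ has a second order limit distribution and $\cB$ has
a second order limit $t$-distribution. Then $\cA\cup\cB$ has a second
order limit $t$-distribution, and $\cA$, $\cA^t$ and $\cB$ are
asymptotically real second order free.

In particular, a unitarily invariant ensemble with a second order
limit distribution is asymptotically real second order free from its
transpose.
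\end{corollary}

\begin{proof}
Given Corollary \ref{cor:first} and Theorem \ref{thm:fluct}, it
remains to show that $k_r(\Tr(P_1),\dots,\Tr(P_r))$ converges for
$r=2$ and tends to $0$ for $r\ge3$, for polynomials $P_l$ in
$\cA\cup\cA^t\cup\cB$. By Lemma \ref{lem:reduce} we may take the $P_l$
to be cyclically alternating words. If they are not all of length $1$,
use Theorem \ref{thm:fluct}, noting that $\spk(P_1,P_2)$ converges by
Corollary \ref{cor:first}. Otherwise we may take them to be letters of
types $\cA$ and $\cB$. If both types occur, the cumulant is $0$ by
independence. If only one occurs, the claim is the hypothesis.
\end{proof}

This completes the proof of the main results. The corresponding results
on Haar unitaries in \cite[\S3]{mp2} treat a matrix and its transpose
as one ensemble. To recover them we merge two of our types.

\begin{corollary}\label{cor:group}
Under the hypotheses of Corollary \ref{cor:second}, the two ensembles
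$\cA\cup\cA^t$ and $\cB$ are asymptotically real second order free.
\end{corollary}

\begin{proof}
Call an alternating word in the types $\cA$ and $\cA^t$ a
\emph{block}. By the proof of Corollary \ref{cor:first}, a centered
polynomial in $\cA\cup\cA^t$ is a linear combination of blocks plus
$cI$, with $c=O(N^{-1})$. By the same corollary, dropping $cI$ changes
values of $\phi$ and covariances of traces by $O(N^{-1})$. By
multilinearity we may thus replace each such polynomial by a block.
Theorem \ref{thm:bound} now shows that $\phi$ is $O(N^{-1})$ on
alternating words for the pair $\cA\cup\cA^t$, $\cB$. So this pair is
asymptotically free, and Lemma \ref{lem:spoke} applies to it as well.

Let $W$ and $V$ be cyclically alternating for the pair, of lengths $m$
and $n$. We may assume that $m\ge2$ and that $W$ starts in type $\cB$.
If $n\ge2$, both words are cyclically alternating for the three types,
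so the covariance is $\sum_{V'\in\Rot(V)}\phi(WV')+O(N^{-1})$. A
rotation that cuts a block does not end in type $\cB$, so it
contributes $O(N^{-1})$. By Lemma \ref{lem:spoke}, the remaining
rotations give the spoke sum for the pair.

If $n=1$, Lemma \ref{lem:reduce}(\textit{ii}) lets us assume that $V$
is a letter of type $\cB$ or a cyclically alternating block. In both
cases Theorem \ref{thm:fluct} shows that the covariance is
$O(N^{-1})$, as required.
\end{proof}

\begin{corollary}
Let $U$ be a Haar unitary, independent of an ensemble $\cB$ with a
second order limit $t$-distribution. Then $\{U,U^*\}$ and
$\{U^t,\overline U\}$ are asymptotically real second order free, and so
are $\{U,U^*,U^t,\overline U\}$ and $\cB$.
\end{corollary}

\begin{proof}
Diaconis and Shahshahani \cite{ds} showed that the joint moments of the
$\Tr(U^j)$, $j\ge1$, and their conjugates converge to those of the
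$\sqrt j\,Z_j$ and their conjugates, where the $Z_j$ are independent
standard complex Gaussians. So the unitarily invariant ensemble
$\{U,U^*\}$ has a second order limit distribution. Apply Corollaries
\ref{cor:second} and \ref{cor:group}.
\end{proof}

\begin{remark}
At first order, the bounded cumulants property can be weakened to the
factorization property
\[
\E(\tr(P_1)\cdots\tr(P_r))-\phi(P_1)\cdots\phi(P_r)\longrightarrow0
\]
for polynomials $P_l$ in $\cA$; see \cite{np}. Our argument covers this
version too. Assume that $\cA$ has this property and a limit
distribution, and take $\cB$ empty. We show by induction on $L$ that
$\E(\tr(W_1)\cdots\tr(W_r))\to0$ for alternating words and $r\ge1$.

In the proof of Theorem \ref{thm:bound}, let $N\ge4L$, put
$\theta=4L/N$, and redefine $M_N$ as the maximum of $\theta^q|\E(F)|$,
where $q$ is the number of words of the good arrangement $F$. Cases
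(\textit{a}) and (\textit{b}) give $o(1)$, by factorization and by
induction respectively. In case (\textit{c}), a good arrangement $G$ on
the right of (\ref{eq:ibp}) has at most $q+1$ words, so
$\theta^q|\E(G)|\le M_N/\theta$. Any other has at most $q$ words, so
$\theta^q|\E(G)|=O(1)$ by Lemma \ref{lem:reduce}(\textit{i}) and
induction. Since $2L/(N\theta)=1/2$, we get $M_N\le M_N/2+o(1)$. Thus
$M_N\to0$, and the asymptotic freeness of $\cA$ and $\cA^t$ follows as
in Corollary \ref{cor:first}.
\end{remark}

\end{document}
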